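\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}

\title{Every finite soluble skew left brace lies in a minimal simple one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solubility of skew left braces was introduced with a view to classifying the minimal simple ones, on the model of Thompson's classification of minimal simple groups. We prove that every finite soluble skew left brace embeds in a minimal simple skew left brace. Thus minimality places no restriction on proper subbraces beyond solubility itself. A consequence for simple solutions of the Yang--Baxter equation is obtained. An example shows that Thompson's two-generator criterion also fails for soluble skew left braces, whatever number of generators is allowed.
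\end{abstract}

\section{Introduction and statements of results}

Skew left braces \cite{GV} are the algebraic structures which govern the non-degenerate set-theoretic solutions of the Yang--Baxter equation (YBE). Each such solution $(X,r)$ has a structure skew left brace $G(X,r)$, and each skew left brace $B$ carries a solution $(B,r_B)$. Understanding the finite simple skew left braces is therefore one of the central problems of the subject.

In group theory, the natural first case of the corresponding problem was settled by Thompson \cite{T}. A non-abelian finite simple group whose proper subgroups are soluble is $\mathrm{PSL}_3(3)$ or one of certain groups $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$. In particular, its proper subgroups have bounded derived length. Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO19} proposed the analogous classification for left braces. Ballester-Bolinches, Esteban-Romero, Jim\'enez-Seral and P\'erez-Calabuig \cite{BEJP} took up this programme for skew left braces, and introduced solubility for that purpose (see also \cite[Section~1]{BEJP2}). They call a skew left brace \emph{abelian} if its two operations coincide and are commutative, and \emph{soluble} if it has a finite series of ideals with abelian factors.

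\begin{definition}
A finite skew left brace is \emph{minimal simple} if it is simple and non-abelian and all its proper subbraces are soluble.
\end{definition}

Simple skew left braces are known to be plentiful. The multiplicative group of a finite simple left brace can have arbitrary derived length \cite{BCJO19}, and its additive group can contain any given finite abelian group \cite{CJO}. Infinite families with non-abelian additive group have been found by Byott \cite{By} and Damele \cite{D}. These results do not ask for the proper subbraces to be soluble, and one could hope that this requirement would cut the supply down to a short list. Our main result shows that the opposite happens.

\begin{athm}\label{A}
Every finite soluble skew left brace embeds in infinitely many pairwise non-isomorphic minimal simple skew left braces. These can be chosen with soluble additive and multiplicative groups.
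\end{athm}

\begin{corollary}
The proper subbraces of minimal simple skew left braces are, up to isomorphism, exactly the finite soluble skew left braces. In particular, every finite soluble group is a subgroup of both the additive and the multiplicative group of a minimal simple skew left brace.
\end{corollary}

The second assertion follows by regarding a group as a trivial skew left brace. So any list of the minimal simple skew left braces has to accommodate all finite soluble ones. In particular, neither the derived length of the proper subbraces nor the Fitting length of either group can be bounded.

Solubility of skew left braces is not closed under extensions \cite{DE}, so one might suspect that another notion of minimality would behave better. The other natural candidate is minimality with respect to \emph{sections}, that is, quotients of subbraces. It leads to the same conclusion.

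\begin{athm}\label{B}
A finite skew left brace has no non-abelian simple section if, and only if, it is isomorphic to a proper subbrace of a non-abelian finite simple skew left brace which has no non-abelian simple section other than itself.
\end{athm}

Minimal simplicity of solutions was a further motivation for \cite{BEJP}. Recall that a solution with more than one element is \emph{simple} if each of its epimorphisms is bijective or constant.

\begin{athm}\label{C}
For every finite soluble skew left brace $S$ there is a finite simple solution $(X,r)$ such that
\begin{enumerate}
\item $G(X,r)/\Soc(G(X,r))$ is a minimal simple skew left brace containing $S$;
\item every proper subsolution of $(X,r)$ has a soluble structure skew left brace.
\end{enumerate}
\end{athm}

The best known consequence of Thompson's theorem is that a finite group is soluble when its two-generator subgroups are. Our last result rules out any such criterion for solubility in the sense of \cite{BEJP}.

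\begin{athm}\label{D}
For every odd prime $p$ and every $d\ge1$ there is a skew left brace of $p$-power order which is not soluble, although all its $d$-generator subbraces are soluble.
\end{athm}

The proofs arrange several skew left braces in a cycle, each acting on the next. This idea comes from the iterated matched and asymmetric products of \cite{BCJO18,BCJO19,CJO}. The difficulty is to control \emph{all} subbraces. For example, a finite skew left brace with soluble groups has Hall subbraces \cite{Tr}, so the failure of solubility must depend on every prime divisor of the order at once. The new ingredient, given in Section~\ref{sec:links}, is a wreath product construction which forces every non-soluble subbrace to contain a prescribed piece. It relies on non-abelian additive groups, and we make no claim about minimal simple left braces of abelian type.

\section{Preliminaries}

Throughout, \emph{brace} means skew left brace. Our additive groups are mostly wreath products, so we write the additive operation by juxtaposition, with identity $1$, and the multiplicative operation as $\circ$. The brace axiom reads
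\[a\circ(bc)=(a\circ b)\,a^{-1}\,(a\circ c).\]
Modules are still written additively. Unless $\circ$ is mentioned, group-theoretical terms refer to the additive group. The maps
\[\lambda_a(b)=a^{-1}(a\circ b),\qquad \mu_a(b)=(a\circ b)a^{-1}\]
define two actions of $(B,\circ)$ on the additive group by automorphisms. A subbrace is invariant under $\lambda_a$ and $\mu_a$ for each of its elements $a$. If $a$ lies in an ideal $I$, then $\lambda_a(b)b^{-1}$ and $\mu_a(b)b^{-1}$ lie in $I$ for all $b\in B$.

We write $\partial(B)$ for the smallest ideal with abelian quotient. A brace is \emph{subsoluble} if it has a finite descending series of subbraces, each an ideal of the preceding one, with abelian factors. This property passes to subbraces, quotients and extensions. A finite brace is subsoluble exactly when it has no non-abelian simple section. Solubility passes to subbraces and quotients.

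Let $E=XY$ be an exact factorisation of a group, that is, $X\cap Y=1$. By \cite[Theorem~2.3]{SV}, the rule
\[(\xi y)\circ e=\xi e y\qquad(\xi\in X,\ y\in Y,\ e\in E)\]
makes $E$ a brace. We call $\xi$ the \emph{$X$-part} of $\xi y$. Taking $X$-parts is a homomorphism $(E,\circ)\to X$, and
\begin{equation}\label{eq:lm}
\lambda_{\xi y}(e)=y^{-1}ey,\qquad \mu_{\xi y}(e)=\xi e\xi^{-1}.
\end{equation}
Hence normal subgroups of $E$ are subbraces. Automorphisms of $E$ preserving $X$ and $Y$ are brace automorphisms.

A subgroup $K$ is \emph{factorised} if $K=(K\cap X)(K\cap Y)$; it is then a subbrace. If $K'\trianglelefteq K$ are both factorised, then $K/K'$ inherits an exact factorisation. So $K'$ is an ideal of $K$, and $K/K'$ is an abelian brace whenever it is an abelian group.

We call the factorisation \emph{soluble} if $E$ has a normal series of factorised subgroups with abelian factors, and \emph{subsoluble} if it has such a subnormal series.

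The embedding of $S$ in the group $\Gamma$ below goes back to Bardakov and Gubarev \cite{BG}.

\begin{lemma}\label{lem:env}
Let $S$ be a finite soluble (respectively, subsoluble) brace. There are a finite group with a soluble (respectively, subsoluble) exact factorisation $F=PD$ and an epimorphism $\chi\colon D\to(\FF_5,+)$ with the following properties.
\begin{enumerate}
\item $S$ is a subbrace of $F$.
\item If $I$ is an ideal of $F$ and $I\cap S\ne1$, then $\chi(I\cap D)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=S\rtimes_\lambda(S,\circ)$. It is exactly factorised by
\[P=\{(s,s):s\in S\}\quad\text{and}\quad G=\{(1,s):s\in S\}.\]
If $\bar s$ is the inverse of $s$ in $(S,\circ)$, then $(s,1)=(s,s)(1,\bar s)$, and so
\[(s,1)\circ(s',1)=(s,s)(s',1)(1,\bar s)=(s\circ s',1).\]
We may therefore identify $S$ with the subbrace $S\times1$ of $\Gamma$.

Let $U$ be the regular $\FF_5\Gamma$-module, with basis $(u_\gamma)_{\gamma\in\Gamma}$. Put $F=U\rtimes\Gamma$ and $D=UG$. Then $F=PD$ is an exact factorisation and $\Gamma$ is a factorised subgroup.

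Let $(S_i)$ be a series of $S$ with abelian factors, as in the hypothesis. The subgroups $U(S_i\rtimes(S_i,\circ))$, followed by $1$, form the required series of $F$.

For $u\in U$ and $g\in G$, let $\chi(ug)$ be the sum of the coefficients in $u$ of the $u_\gamma$ with $\gamma\in G$. This is an epimorphism. If $1\ne s\in I\cap S$, then $I$ contains the commutator $u_1-u_s$, and $\chi(u_1-u_s)=1$ because $s\notin G$.
\end{proof}

Elements $f_1,\dots,f_n$ \emph{invariably generate} a group $F$ if no proper subgroup contains a conjugate of each $f_j$. By Jordan's theorem, the set of all elements of a finite group has this property. So does every generating set of a finite nilpotent group, since its maximal subgroups are normal. We write $\mathrm{O}^{p'}(K)$ for the subgroup of $K$ generated by its $p$-elements.

\section{Cyclic products of braces}

\emph{From here until the end of Section~\ref{sec:main}, all groups and braces are finite.}

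\begin{definition}
Let $H$ and $H'$ be abelian groups. A \emph{link from $H$ to $H'$} consists of a brace $L$ on which $H$ acts by brace automorphisms, an $H$-invariant homomorphism $\psi\colon(L,\circ)\to H'$, and an $H$-equivariant brace epimorphism $v\colon L\to V$ onto an abelian brace, such that
\begin{itemize}
\item[(L1)] $L$ has a series of $H$-invariant ideals with abelian factors;
\item[(L2)] $L^0=\Ker v$ has an $H$-invariant ideal $J$ such that $\psi(J)=1$ and $H$ acts trivially on $L^0/J$.
\end{itemize}
A \emph{weak link} is defined by replacing (L1) with the condition that $L$ be subsoluble.
\end{definition}

Let $(L_i,\psi_i,v_i)$ be a link or weak link from $H_i$ to $H_{i+1}$, for $1\le i\le k$. Here $k\ge2$ and indices are read modulo $k$. The \emph{cyclic product} $\cB$ has additive group $L_1\times\dots\times L_k$ and multiplication
\begin{equation}\label{eq:cyc}
(a\circ b)_i=a_i\circ\bigl(\psi_{i-1}(a_{i-1})\cdot b_i\bigr).
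\end{equation}
We write $\psi_i(a)$ and $v_i(a)$ for $\psi_i(a_i)$ and $v_i(a_i)$. Since $\psi_i$ is $H_i$-invariant, $\psi_i(a\circ b)=\psi_i(a)\psi_i(b)$. Associativity of \eqref{eq:cyc} follows, the other axioms are immediate, and $\cB$ is a brace. On the $i$th coordinate, $\lambda_a$ and $\mu_a$ act as $\psi_{i-1}(a)$ followed by $\lambda_{a_i}$ and $\mu_{a_i}$, respectively. In particular,
\begin{equation}\label{eq:v}
v_i(\lambda_a(b))=\psi_{i-1}(a)\cdot v_i(b).
\end{equation}

The next lemma says that a subbrace which breaks the cycle at any point is soluble.

\begin{lemma}\label{lem:break}
Let $M$ be a subbrace of a cyclic product of links (respectively, weak links). If $\psi_j(M)=1$ or $v_j(M)=0$ for some $j$, then $M$ is soluble (respectively, subsoluble).
\end{lemma}

\begin{proof}
Consider an \emph{open product} of braces $K_1,\dots,K_n$. By this we mean a product defined as in \eqref{eq:cyc}, but with no action on the first coordinate. Suppose that each $K_i$ has a series of ideals $(K_{i,r})_r$ with abelian factors, invariant under the group acting on $K_i$. The set
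\[I_{i,r}=1\times\dots\times1\times K_{i,r}\times K_{i+1}\times\dots\times K_n\]
is the kernel of the natural homomorphism onto the open product of $K_1,\dots,K_{i-1},K_i/K_{i,r}$. Moreover, $I_{i,r}/I_{i,r+1}\cong K_{i,r}/K_{i,r+1}$. Hence the open product is soluble. If the $K_i$ are only subsoluble, then so is the open product, as it is an iterated extension of them.

If $\psi_j(M)=1$, then $M$ is a subbrace of the open product of $L_{j+1},\dots,L_{j-1},L_j$.

If $v_j(M)=0$, take $J\subseteq L_j^0$ as in (L2). Then $\psi_j$ is defined on $L_j^0/J$, and $H_j$ acts trivially on this quotient. So
\[a\longmapsto(a_jJ,a_{j+1},\dots,a_{j-1},a_j)\]
embeds $M$ in the open product of $L_j^0/J,L_{j+1},\dots,L_{j-1},L_j^0$. The first and last of these braces inherit the required series from $L_j$.
\end{proof}

\section{Two kinds of links}\label{sec:links}

We now construct links for which a subbrace that does not break the cycle has to be large.

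The \emph{initial link} goes from the group $H\cong C_5$ of fifth roots of unity in $\FF_{16}$ to $H'=(\FF_4,+)\cong C_2\times C_2$. Put $\langle w,w'\rangle=w{w'}^4+w^4w'$. This is a symmetric biadditive map from $\FF_{16}\times\FF_{16}$ onto $\FF_4$. Let $L$ have additive group $\FF_{16}\times\FF_4$, and set
\begin{gather*}
(w,z)\circ(w',z')=(w+w',\,z+z'+\langle w,w'\rangle),\\
v(w,z)=w,\qquad\psi(w,z)=z+w^5.
\end{gather*}
The group $H$ acts by multiplication on the first coordinate. As $(w+w')^5=w^5+{w'}^5+\langle w,w'\rangle$, the map $\psi$ is a homomorphism on $(L,\circ)$. Condition (L1) holds with the series $L\supset L^0\supset0$, and (L2) holds with $J=0$. The $H$-module $V=\FF_{16}$ is irreducible, since $2$ has order $4$ modulo $5$.

\begin{lemma}\label{lem:init}
Let the initial link be the first member of a cyclic product, and let $M$ be a subbrace with $v_1(M)=V$. Then $\psi_1(M)=H'$.
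\end{lemma}

\begin{proof}
For all $a,b\in M$, the subgroup $\psi_1(M)$ contains $\psi_1(ab)-\psi_1(a)-\psi_1(b)=\langle v_1(a),v_1(b)\rangle$.
\end{proof}

A \emph{wreath link} depends on the following data:
\begin{itemize}
\item a soluble or subsoluble exact factorisation $F=PD$;
\item an integer $m\ge1$ and elements $f_1,\dots,f_n$, with $n\ge1$ and $f_j^m=1$, which invariably generate $F$;
\item a prime $p\ge2n+1$ not dividing $m|F|$, with $p>2n+1$ unless $P=1$;
\item an epimorphism $\eta\colon D\times D\times V\to H'$ onto an abelian group, where $V=\mathbb{Z}/p\mathbb{Z}$.
\end{itemize}
It will go from $H=\langle t\rangle\times\langle h\rangle\cong C_2\times C_m$ to $H'$.

\paragraph{The group $\hat F$.}
Let $F^p$ denote the $p$th direct power of $F$, and let $\hat F=F\wr C_p=F^p\rtimes\langle z\rangle$. Let $\deg\colon\hat F\to V$ be the homomorphism with kernel $F^p$ and $\deg z=1$. There is an exact factorisation $\hat F=\hat P\hat D$, where $\hat P=P^p\langle z\rangle$ and $\hat D=D^p$.

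Put $F^*=[F^p,\langle z\rangle]$, a normal subgroup of $\hat F$. It contains the tuples with two adjacent entries $f,f^{-1}$ and all other entries trivial. Hence it contains every tuple whose entries have product $1$. By Sylow's theorem and coprime action,
\begin{equation}\label{eq:cop}
[F^p,\langle\pi\rangle]=[F^*,\langle\pi\rangle]=F^*\qquad\text{for every $\pi\in\hat F$ of order $p$.}
\end{equation}

\paragraph{The brace $L$.}
Let $A$ be the group of pairs $(\alpha,\beta)$ of functions $V\to\hat F$. Form the semidirect product $A\rtimes\langle s\rangle$, where $s$ has order $p$ and $s(\alpha,\beta)s^{-1}$ is the pair of functions $x\mapsto\alpha(x-1)$, $x\mapsto\beta(x-1)$. For $e=(\alpha,\beta)s^w$, put
\[v(e)=w\in V,\qquad\delta_e(x)=\deg\beta(x)-\deg\alpha(x).\]
Then
\begin{equation}\label{eq:delta}
\delta_{ee'}(x)=\delta_e(x)+\delta_{e'}(x-v(e)).
\end{equation}
Hence the elements $e$ for which $\delta_e$ is an affine function of $x$ form a group $E$, and the slope of $\delta_e$ defines a homomorphism $E\to V$. Let
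\begin{align*}
L&=\{e\in E:\text{the slope of $\delta_e$ is $v(e)$}\},\\
X&=\{(\alpha,\beta)\in E\cap A:\ \alpha(0)\in\hat D,\ \beta(0)\in\hat P,\ \beta(x)=1\text{ for }x\ne0\},\\
Y&=\{(\gamma,\gamma)s^w:\ \gamma\colon V\to\hat F,\ w\in V\}.
\end{align*}
Then $E=XY$ is an exact factorisation. Indeed, the $X$-part $(\alpha',\beta')$ of $(\alpha,\beta)s^w$ is uniquely determined by $\beta'{\alpha'}^{-1}=\beta\alpha^{-1}$, and it has the same function $\delta$. The subgroup $L$ is normal in $E$, so it is a subbrace. Since $X\le A$, the map $v\colon L\to V$ is a brace epimorphism, with kernel $L^0=L\cap A$.

\paragraph{The action of $H$ and the map $\psi$.}
Let $t$ replace $(\alpha(x),\beta(x))s^w$ by $(\alpha(-x),\beta(-x))s^{-w}$. Define $\varphi\colon V\to F^p$ by
\[\varphi(\pm j)=(f_j,1,\dots,1)\quad(1\le j\le n),\qquad\varphi(x)=1\quad\text{otherwise}.\]
Let $h$ act as $e\mapsto\tau e\tau^{-1}$, where $\tau=(\varphi,\varphi)\in Y$. This gives an action of $H$ on $E$ which preserves $X$, $Y$ and $L$. It does not change the values at $0$ of an element of $E\cap A$. On $V$, the element $t$ induces $-1$ and $h$ induces the identity.

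If $e\in L$ has $X$-part $(\alpha,\beta)$ and $\alpha(0)=(d_1,\dots,d_p)$, put
\[\tilde\psi(e)=(d_1,d_2,\deg\beta(0)),\qquad\psi=\eta\tilde\psi.\]
Both maps are $H$-invariant homomorphisms on $(L,\circ)$.

\begin{lemma}
$(L,\psi,v)$ is a link if the factorisation of $F$ is soluble, and a weak link if it is subsoluble.
\end{lemma}

\begin{proof}
Let $F=F_0\ge F_1\ge\cdots$ be the given series of $F$. Let $A_r$ consist of the pairs of functions with values in $F_r^p$. By the description of $X$-parts, the subgroups
\[E\ge E\cap A\ge A_0\ge A_1\ge\cdots\]
are factorised, and the factors are abelian. In the soluble case they are normal in $E$ and $H$-invariant. Intersecting with $L$ gives (L1), or its weak form.

The pairs in $E\cap A$ with $\alpha(0)=\beta(0)=1$ form a factorised normal subgroup of $E\cap A$. Its intersection $J$ with $L$ satisfies (L2).
\end{proof}

Let $C\le L^0$ consist of the pairs $(1,\beta)$ with $\beta(0)\in F^*$ and $\beta(x)=1$ for $x\ne0$. The following result is the heart of the paper.

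\begin{proposition}\label{prop:force}
Let a wreath link $L$ be the $i$th member of a cyclic product. Let $M$ be a subbrace with $\psi_{i-1}(M)=H$ and $v_i(M)\ne0$, and let $M_i\le L$ be the projection of its additive group. Then
\[C\le\mathrm{O}^{p'}(M_i)\qquad\text{and}\qquad\psi_i(M)=H'.\]
\end{proposition}

\begin{proof}
We have $v(M_i)=V$. Put $M^0=M_i\cap A$. We use repeatedly that $M_i$ is invariant under the maps induced by $\lambda_a$ and $\mu_a$, for $a\in M$. These are described by \eqref{eq:lm}.

\medskip
\emph{Step 1. $M^0$ contains an element $e_0$ with $\delta_{e_0}$ identically $1$.}

Send $a\in M$ to $v_i(a)$, together with the image of $\psi_{i-1}(a)$ in $H/\langle h\rangle$. This is a homomorphism from $(M,\circ)$ to the dihedral group $V\rtimes\langle t\rangle$. Its image has at least $p$ elements and even order, so it is onto. Hence there is $a\in M$ with $v_i(a)=1$ and $\psi_{i-1}(a)\in\langle h\rangle$.

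The map $\lambda_a$ acts on $L$ as $e\mapsto y^{-1}ey$ for some $y\in Y$ with $v(y)=1$. By \eqref{eq:delta}, it replaces $\delta_e(x)$ by $\delta_e(x+1)$. As $\delta_{a_i}$ has slope $1$, we can take $e_0=y^{-1}a_iy\,a_i^{-1}$.

\medskip
\emph{Step 2. $M_i$ is normalised by a $p$-element $g\in X$ for which $\delta_g$ is a non-zero constant $c$.}

Choose $a\in M$ with $a_i=e_0$. Then $\mu_a$ acts on $L$ as an element $\xi\theta$ of $X\rtimes H$, where $\theta\in H$ and $\delta_\xi$ is identically $1$. The power $(\xi\theta)^{2m}$ lies in $X$, and its function $\delta$ is the constant $2m\neq0$. Let $g$ be its $p$-part.

Write $g=(\alpha_g,\beta_g)$. As $\hat D$ is a $p'$-group, $\alpha_g(0)=1$. The element $\pi=\beta_g(0)$ has degree $c$ and order $p$. For $x\ne0$ we have $\beta_g(x)=1$ and $\deg\alpha_g(x)=-c$.

\medskip
\emph{Step 3. Let $K_x=\{\beta(x):(\alpha,\beta)\in M^0\}$. Then $F^p\le K_0$.}

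Since $v(M_i)=V$, the subgroups $K_x$ are conjugate in $\hat F$. Choose $a\in M$ with $\psi_{i-1}(a)=h$. Then $\mu_a$ acts on $L$ as conjugation by $\xi\tau$ for some $\xi\in X$. So the $p'$-part $u=(\alpha_u,\beta_u)$ of $\xi\tau$ normalises $M_i$.

We have $\beta_u(x)=\varphi(x)$ for $x\ne0$. The value $\beta_u(0)$ is a $p'$-element of $\hat P$, and so it lies in $P^p$. Thus $\beta_u(x_0)=1$, where $x_0=0$ if $P=1$ and $x_0=n+1$ otherwise.

Given $1\le j\le n$, choose $e\in M_i$ with $v(e)=j-x_0$. The second function of $eu^{-1}e^{-1}$ takes the value $1$ at $j$. Hence the element $ueu^{-1}e^{-1}$ of $M^0$ shows that $(f_j,1,\dots,1)\in K_j$. It follows that $K_0$ contains an $\hat F$-conjugate of $(f_j,1,\dots,1)$.

Now $K_0$ is normalised by $\pi$, which permutes the $p$ direct factors of $F^p$ transitively. Therefore the intersection of $K_0$ with the first factor contains an $F$-conjugate of each $f_j$. By invariable generation, $K_0$ contains the first factor. Conjugating by powers of $\pi$, we get $F^p\le K_0$.

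\medskip
\emph{Step 4. $C\le\mathrm{O}^{p'}(M_i)$.}

For $w=1,2$, choose $e_w\in M_i$ with $v(e_w)=w$, and let $q_w$ be the $p$-part of $ge_wg^{-1}e_w^{-1}\in M^0$. By Step~2, both functions of $q_w$ have degree $0$ outside $\{0,w\}$, and the second has degree $c$ at $0$. A $p$-element of $\hat F$ of degree $0$ is trivial. So $q_w$ is trivial outside $\{0,w\}$.

Consider the subgroup
\[R=[[[M^0,\langle g\rangle],\langle q_1\rangle],\langle q_2\rangle].\]
It lies in the normal closure of $q_2$ in $M^0$, hence in $\mathrm{O}^{p'}(M_i)$. Its elements are trivial at every $x\ne0$, because $q_1$ or $q_2$ is trivial there. Their first function is also trivial at $0$, because $\alpha_g(0)=1$.

The second functions of $g$, $q_1$ and $q_2$ all take values of order $p$ at $0$. By Step~3 and \eqref{eq:cop}, the values at $0$ of the second functions of elements of $R$ include all of $F^*$. Hence $C\le R$.

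\medskip
\emph{Step 5. $\psi_i(M)=H'$.}

The set $\tilde\psi(M_i)$ is a homomorphic image of $(M,\circ)$, so it is a subgroup of $D\times D\times V$. Given $d_1,d_2\in D$, the tuple $d=(d_1,d_2,(d_1d_2)^{-1},1,\dots,1)$ lies in $F^*\cap\hat D$. The element of $C$ with $\beta(0)=d^{-1}$ is sent by $\tilde\psi$ to $(d_1,d_2,0)$. The third coordinate of $\tilde\psi(e_0)$ is $1\in V$. Thus $\tilde\psi(M_i)=D\times D\times V$.
\end{proof}

\section{Minimal simple skew left braces}\label{sec:main}

Fix a soluble (respectively, subsoluble) brace $S$, and take $F=PD$ and $\chi$ as in Lemma~\ref{lem:env}. Let $\nu$ be an even multiple of the exponent of $F$, and let $p_1,\dots,p_r$ be its odd prime divisors. Put $m_0=2$ and $m_j=2p_1\cdots p_j$. We form a cycle of $k=r+3$ links
\[C_5\to C_2\times C_{m_0}\to C_2\times C_{m_1}\to\dots\to C_2\times C_{m_r}\to C_2\times C_\nu\to C_5\]
as follows.

\begin{enumerate}
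\item $L_1$ is the initial link.

\item For $1\le j\le r$, the wreath link $L_{j+1}$ is built on the cyclic group $C_{m_{j-1}}$, factorised with first factor trivial. We take $m=m_{j-1}$, a single generator $f_1$, and $p=p_j$. For $\eta$ we take any epimorphism
\[C_{m_{j-1}}\times C_{m_{j-1}}\times C_{p_j}\to C_2\times C_{m_j}.\]

\item For each prime $q$, with $q^a>1$ the exact power of $q$ dividing $\nu$, let $T_q$ be the iterated wreath product of $a$ copies of $C_q$. It acts on the $q^a$ leaves of a rooted tree, and it is exactly factorised by a leaf stabiliser and a regular cyclic subgroup.

The level stabilisers form a normal series with abelian factors. Each of them is factorised, since its intersection with the cyclic subgroup is transitive on each of its orbits. Hence $T=\prod_qT_q$ has a soluble exact factorisation with second factor $C_\nu$.

The group $T$ is nilpotent and generated by elements of prime order. So its elements of order dividing $m_r$ invariably generate it. The wreath link $L_{k-1}$ is built on $T$ and these elements, with $m=m_r$, a prime $p>2|T|+1$, and any epimorphism $C_\nu\times C_\nu\times C_p\to C_2\times C_\nu$.

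\item The wreath link $L_k$ is built on $F=PD$. We take $m=\nu$ and let the $f_j$ be all the elements of $F$. For $p$ we take any prime $\ell>2|F|+1$ which does not divide $\nu|L_1|\cdots|L_{k-1}|$. We put $\eta(d_1,d_2,w)=\chi(d_1)$, identifying $(\FF_5,+)$ with $H_1$.
\end{enumerate}
If $S$ is only subsoluble, $L_k$ is a weak link. Let $\cB$ be the cyclic product. Each $V_i$ is a non-trivial irreducible $H_i$-module, and the orders of the $V_i$ are pairwise coprime.

Call a subbrace $M$ of $\cB$ \emph{full} if $v_i(M)=V_i$ and $\psi_i(M)=H_{i+1}$ for all $i$.

\begin{lemma}\label{lem:full}
Let $M$ be a subbrace of $\cB$.
\begin{enumerate}
\item If $v_i(M)=V_i$ for all $i$, then $M$ is full. In particular, $\cB$ is full.
\item If $M$ is not full, then it is soluble (respectively, subsoluble).
\item If $M$ is full, then so is $\partial(M)$, and so is every ideal $I$ of $M$ with $\psi_k(I)\ne1$.
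\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:init}, and then Proposition~\ref{prop:force} for $i=2,\dots,k$ in turn.

Suppose that $M$ is not soluble (respectively, not subsoluble). By Lemma~\ref{lem:break}, $v_i(M)\neq0$ for all $i$, and $\psi_k(M)=H_1$. By \eqref{eq:v}, $v_1(M)$ is $H_1$-invariant, so it equals $V_1$. The other $V_i$ have prime order. Hence $M$ is full.

Finally, let $M$ be full. By \eqref{eq:v},
\[v_i(\lambda_a(b)b^{-1})=\psi_{i-1}(a)\cdot v_i(b)-v_i(b),\]
and $[V_i,H_i]=V_i$. Thus $v_i(\partial(M))=V_i$ for all $i$, and $\partial(M)$ is full.

The same formula shows that an ideal $I$ of $M$ with $\psi_{i-1}(I)=H_i$ satisfies $v_i(I)=V_i$. Then $\psi_i(I)=H_{i+1}$, by Lemma~\ref{lem:init} or Proposition~\ref{prop:force}. If $\psi_k(I)\ne1$, then $\psi_k(I)=H_1$, and going once round the cycle shows that $I$ is full.
\end{proof}

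\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Let $M$ be a full subbrace of $\cB$ of least order, let $I$ be a maximal ideal of $M$, and put $B=M/I$. By Lemma~\ref{lem:full}, we have $\partial(M)=M$ and $\psi_k(I)=1$, and every proper subbrace of $M$ is soluble (respectively, subsoluble). Hence $B$ is simple and non-abelian, and all its proper subbraces are soluble (respectively, subsoluble).

We show that $S$ embeds in $B$. Identify $L_k$ with the $k$th direct factor of $\cB$. By \eqref{eq:cyc}, it is a subbrace with its original operations. As $\ell$ divides the order of no other factor, $\mathrm{O}^{\ell'}(M)$ is contained in $L_k$, and so it equals $\mathrm{O}^{\ell'}(M_k)$. By Proposition~\ref{prop:force}, the subgroup $C$ of $L_k$ is contained in $M$.

Identify $C$ with $F^*$ by means of $\beta(0)$. Let $b=\pi d\in F^*$, with $\pi\in\hat P$ and $d\in\hat D$. At the position $0$, its $X$-part is $(d^{-1},\pi)$ and its $Y$-part is $(d,d)$; elsewhere both are trivial. Consequently
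\[b\circ b'=\pi b'd\qquad(b'\in C).\]
Define $\iota\colon F\to C$ by $\iota(f)=(f,\dots,f,1,\dots,1)$, where the number of entries $f$ is the exponent of $F$. This number is less than $\ell$, and the entries have product $1$, so $\iota$ is well defined. By the last display, $\iota$ is an injective brace homomorphism $F\to M$. Also, $\psi_k(\iota(d))=-\chi(d)$ for $d\in D$.

Therefore $\iota^{-1}(I)$ is an ideal of $F$, and $\chi$ vanishes on its intersection with $D$. By Lemma~\ref{lem:env}, it meets $S$ trivially. So $S$ embeds in $B$. The image is proper, because $B$ is not subsoluble.

A section of the simple brace $B$, other than $B$ and the zero brace, is a section of a proper subbrace. This proves the ``only if'' part of Theorem~\ref{B}. The converse is clear.

Two assertions of Theorem~\ref{A} remain. The additive group of $\cB$ is soluble. The subgroup $\bigcap_i\Ker\psi_i$ of $(\cB,\circ)$ is a subgroup of the soluble group $\prod_i(L_i,\circ)$, and its quotient is abelian. Hence both groups of $B$ are soluble.

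Lastly, suppose that $a\in I$ and $v_k(a)\ne0$. For $b\in C$, the element $bab^{-1}a^{-1}$ of $I$ lies in $L_k^0$ and agrees with $b$ at the position $0$. So it has the same image under $\psi_k$ as $b$. This contradicts $\psi_k(I)=1$, since $\psi_k(C)\ne1$. Thus $v_k(I)=0$, and $\ell$ divides $|B|$. As $\ell$ can be taken arbitrarily large, we obtain infinitely many non-isomorphic braces $B$.
\end{proof}

\section{Minimal simple solutions of the YBE}

The solution associated with a brace $B$ is given by $r_B(x,y)=(\lambda_x(y),\rho_y(x))$, where
\begin{equation}\label{eq:rho}
\rho_y(x)=\lambda_u^{-1}(u^{-1}xu),\qquad u=\lambda_x(y).
\end{equation}
We use the following standard facts about the structure brace $G(X)=G(X,r)$ of a solution (see \cite{LYZ,GV,SV}).
\begin{itemize}
\item The image of $X$ generates both groups of $G(X)$, and is invariant under the maps $\lambda_g$ and under additive conjugation.
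\item The two components of $r$ extend to a left and a right action of $(G(X),\circ)$ on $X$.
\item Homomorphisms of solutions $X\to X'$ and $X\to(B,r_B)$ extend to brace homomorphisms $G(X)\to G(X')$ and $G(X)\to B$, compatible with these actions.
\end{itemize}
Recall also that $\Soc(G)$, the intersection of $\Ker\lambda$ with the additive centre, is an abelian ideal of any brace $G$. The passage from a simple brace to a simple solution in the next proof follows the approach of \cite{CJKV}.

\begin{proof}[Proof of Theorem~\ref{C}]
Keep the notation $B=M/I$ of Section~\ref{sec:main}, with $S$ soluble. As the $V_i$ have coprime orders, some $e\in M$ satisfies $v_i(e)\ne0$ for all $i$. Consider the orbit of $e$ under the group generated by the maps $\lambda_a$ and the inner automorphisms of $M$.

The additive subgroup generated by this orbit is a left ideal, hence a subbrace. By \eqref{eq:v} and irreducibility, it maps onto every $V_i$. So it is full, and it equals $M$. Let $X$ be the image of the orbit in $B$. Then $X$ generates $B$ additively, and $|X|>1$ because $B$ is not abelian. By \eqref{eq:rho}, $X$ is a subsolution of $(B,r_B)$.

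Let $X_1$ be any subsolution of $X$, and let $Z(X_1)$ be the kernel of $G(X_1)\to B$. Since $X_1$ embeds in $B$, this kernel acts trivially on $X_1$ by $\lambda$, by $\rho$ and by additive conjugation. In particular, $Z(X_1)\subseteq\Soc(G(X_1))$. As $\Soc(B)$ is trivial, we get $G(X)/\Soc(G(X))\cong B$.

If $G(X_1)\to B$ is onto, then $X_1$ is invariant under all maps $\lambda_b$ and all inner automorphisms of $B$, and so $X_1=X$. Hence, for $X_1\neq X$, the image is a proper subbrace and therefore soluble. Pulling back a series of ideals with abelian factors, and ending with the abelian ideal $Z(X_1)$, shows that $G(X_1)$ is soluble.

It remains to prove that $X$ is simple. Let $f\colon X\to X'$ be an epimorphism of solutions, and let $K$ be the kernel of $G(X)\to G(X')$. The image of $K$ in $B$ is an ideal. If it is trivial, then $f(x)=f(y)$ gives $x^{-1}y\in K\subseteq Z(X)$, and so $x=y$.

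Otherwise $G(X)=K\circ Z(X)$, and both actions of $G(X)$ on $X'$ are trivial. By \eqref{eq:rho}, we have $u^{-1}xu=\lambda_u(\rho_y(x))$ for $x\in X$, $u\in B$ and $y=\lambda_x^{-1}(u)$. So $X$ is a single orbit under the two actions together. Hence $|X'|=1$.
\end{proof}

\section{A worked example}

A brace of order $32$ which is subsoluble but not soluble is described in \cite{BEJP}. The example below proves Theorem~\ref{D}, and so shows that the gap between the two notions cannot be detected on boundedly many elements.

Fix an odd prime $p$ and an integer $d\ge1$, and put $V=\mathbb{Z}/p\mathbb{Z}$.

\paragraph{A link from $C_p$ to $C_p$.}
Let $Y=C_p\wr V=Z\rtimes V$, where $Z$ is the group of functions $V\to C_p$. Let $Y_0\le Z$ consist of the functions which are trivial at $0$. Let $\Omega$ be the set of left cosets of $Y_0$ in $Y$, with base point $\omega=Y_0$, and let $U$ be the module of functions $\Omega\to\FF_p$.

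Take the brace of the exact factorisation $L=UY$ of $U\rtimes Y$. Let $v\colon L\to V$ be the projection, and put $\psi(uy)=u(\omega)$. Let $H\cong C_p$ be generated by conjugation by an element $\tau\in Y_0$ whose support is a single point. Since $\tau$ fixes $\omega$, the map $\psi$ is $H$-invariant.

The series $L\supset UZ\supset U\supset1$ gives (L1). For (L2), take $J=U_0Y_0$, where $U_0$ consists of the functions vanishing on the $Z$-orbit of $\omega$. This is a factorised normal subgroup of $L^0=UZ$ which contains $\tau$.

\paragraph{The brace $B$.}
Let $\phi_1,\dots,\phi_k$ be the non-zero linear forms on $W=\FF_p^{d+1}$, and let $\cB$ be the cyclic product of $k$ copies of this link. As $H$ acts trivially on $V$, the map $(v_1,\dots,v_k)$ is a brace homomorphism onto the abelian brace $V^k$. Let $B$ be the preimage of
\[\{(\phi_1(w),\dots,\phi_k(w)):w\in W\}.\]
It is a brace of $p$-power order.

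\paragraph{Every $d$-generator subbrace of $B$ is soluble.}
Such a subbrace $M$ maps onto a proper subspace of $W$. So $v_j(M)=0$ for some $j$, and Lemma~\ref{lem:break} applies.

\paragraph{$B$ is not soluble.}
Let $I$ be an ideal of $B$ with $\psi_{i-1}(I)\ne1$. Choose $a\in I$ such that $\psi_{i-1}(a)$ is conjugation by $\tau$, and $b\in B$ with $v_i(b)=1$. By \eqref{eq:lm}, the $i$th coordinate of $\mu_a(b)b^{-1}\in I$ is congruent modulo $U$ to $\tau b_i\tau^{-1}b_i^{-1}$. This represents a non-trivial element of $Z$. After conjugating by a power of $b$, we obtain $c\in I$ with $c_i\in Uz$ for some $z\in Z\setminus Y_0$.

The copy of $U$ in the $i$th coordinate lies in $B$. Taking commutators with $c$ twice, we find that $I$ contains $(z-1)U$, and that its additive derived subgroup $[I,I]$ contains $(z-1)^2U$. The cycle of $z$ through $\omega$ has length $p\ge3$. So some function in $(z-1)^2U$ is non-zero at $\omega$, and $\psi_i([I,I])\ne1$.

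Starting from $I=B$, it follows that every term of a descending series of ideals of $B$ with abelian factors has non-trivial image under some $\psi_i$. No such series can reach $1$. This proves Theorem~\ref{D}.\qed

\end{document}
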